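\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cd}{cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The real Hasse principle in type $E$]{The real Hasse principle for exceptional groups split by $\sqrt{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $0$ and virtual cohomological dimension at most $2$. Hasse Principle Conjecture II is proved for the simply connected groups of types $E_6$ and $E_7$ that split over $F(\sqrt{-1})$. In type $E_8$ it is shown to follow from Serre's Conjecture II over $F(\sqrt{-1})$.

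Over the function field of a real surface, the conjecture therefore holds for every group of type $E_8$ and for every simply connected semisimple group defined over $\RR$.
\end{abstract}

\maketitle

\section{Introduction}

Torsors over an ordered field can be restricted to its real closures, where they are classified by a few signatures. For a simply connected semisimple group $G$ over a field $F$ this gives a map
\begin{equation}\label{eq:HP}
H^1(F,G)\longrightarrow\prod_{v}H^1(F_v,G),
\end{equation}
where $v$ runs over the orderings of $F$ and $F_v$ is a real closure. \emph{Hasse Principle Conjecture II} asserts that \eqref{eq:HP} is injective if $F$ is perfect and $\cd F(\sqrt{-1})\le 2$. It goes back to Colliot-Th\'el\`ene and Scheiderer (see \cite{BP98}, and \cite{CT,Sch} for dimension one). For fields with no orderings it is Serre's Conjecture II, and for number fields it is the theorem of Kneser, Harder and Chernousov. The basic geometric examples are the function fields of real surfaces.

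Bayer-Fluckiger and Parimala \cite{BP98} proved the conjecture for the classical groups and for types $G_2$ and $F_4$. Chernousov \cite{Ch} proved that \eqref{eq:HP} has trivial kernel for the \emph{quasi-split} groups of types ${}^{3,6}D_4$, $E_6$ and $E_7$. This recognizes the trivial torsor, but it does not compare two nontrivial ones, since twisting destroys quasi-splitness. On the side of Serre's conjecture, the quasi-split groups without factors $E_8$ are settled in \cite{BP95,Gi,Ch}, and type $E_8$ is settled over two-dimensional geometric fields in \cite{CGP,dJHS}. Recent work in cohomological dimension two includes \cite{Ces,Ng}. As far as we know, the injectivity of \eqref{eq:HP} in types $E_6$, $E_7$ and $E_8$ has remained open even for the compact groups over $\RR(x,y)$.

The obstacle to imitating the proof for number fields is that signs cannot be prescribed. No element of $\RR(x,y)$ is negative on one quadrant and positive on the other three. Thus the Weyl group elements that match two torsors at the different orderings need not come from global ones.

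In this work we prove that \emph{torsors split by $F(\sqrt{-1})$, under a simply connected group split by $F(\sqrt{-1})$, are determined by their restrictions to the real closures}. No approximation property of the orderings is assumed. This proves the conjecture for those groups in types $E_6$ and $E_7$, over all the fields of characteristic $0$ that it concerns, and reduces type $E_8$ to Serre's Conjecture II. Over a real surface it shows that a Lie algebra of type $E_8$ is determined by the signatures of its Killing form. We do not treat trialitarian groups, nor groups of types $E_6$ and $E_7$ that remain non-split over $F(\sqrt{-1})$.

The guiding idea comes from the classification of the real symplectic triple systems by Draper and Elduque \cite{DE}. There, a $\ZZ/2$-graded simple Lie algebra is determined by its even part and its odd module up to a \emph{shift}, that is, a rescaling of the bracket of odd elements \cite[Corollary~3.2]{DE}. The shift by $-1$ is then undone by a $\ZZ/4$-grading \cite[Lemma~7.1]{DE}. We apply this at all the orderings at once. The gradings that we use have classical even part, so \cite{BP98} turns the local isomorphisms into a global one. It then remains to join two locally isomorphic torsors by a chain of such shifts and of changes inside subgroups of type $A$.

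Other ingredients are also borrowed. The reduction to a torus by means of opposite Borel subgroups is classical, and is used in \cite{Gi,Ch}. At a single ordering, our operations on vectors of signs are the Reeder puzzles of \cite{BE}. The chains are built with Marshall's theory of spaces of orderings, in the spirit of Br\"ocker's bounds for semialgebraic sets (see \cite{ABR}).

\medskip

Section 2 contains the results on signs that are needed. In Section 3 the torsors are encoded by vectors of signs, and two local invariants are attached to them. Section 4 gives the operations that preserve the torsor, and Section 5 uses them to reach normal forms and to compare these, type by type. The main results (Theorems \ref{th:main} and \ref{th:final}) are stated and proved in Section 6.

\section{Spaces of orderings}

Throughout the paper $F$ is a field of characteristic $0$ with $\sqrt{-1}\notin F$, and $K=F(\sqrt{-1})$ satisfies $\cd K\le2$.

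Let $X$ be the space of orderings of $F$. An element $a\in F^\times$ gives a continuous function $X\to\ZZ/2$, equal to $1$ exactly where $a<0$. These functions form an additive group $\cV$, which contains the constant $1$. We write $e\le\ell$ if $\ell=1$ wherever $e=1$. A \emph{subspace} is the set of common zeros of a subset of $\cV$. It is \emph{basic} if that subset can be taken finite. Every clopen subset of $X$ is a finite disjoint union of basic sets.

Since $H^3(K,\ZZ/2)=0$, any $3$-fold Pfister form over $F$ is hyperbolic over $K$. Hence it is the product of $\langle1,1\rangle$ and a $2$-fold Pfister form. Taking signatures, we get:
\begin{equation}\label{eq:st}
\text{every basic set has the form $\{u=w=0\}$, with $u,w\in\cV$.}
\end{equation}

A \emph{form} is a finite sequence $\varphi=(a_1,\dots,a_n)$ in $\cV$. Its signature is the function $\sign\varphi=\sum(-1)^{a_i}$. Put $\varphi^-=(a_1+1,\dots,a_n+1)$, and denote concatenation by $\perp$. For a subspace $Y$, the set of \emph{values} $D_Y(\varphi)$ consists of the first entries of all the forms that have the same dimension as $\varphi$ and the same signature on $Y$. We write $D=D_X$. The following results will be used.

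\begin{itemize}
\item[(S1)] If $\varphi\perp\psi^-$ has, on $Y$, the signature of a form of smaller dimension, then $D_Y(\varphi)\cap D_Y(\psi)\neq\emptyset$. (See \cite[Chapter~2]{Mar96}. The converse is clear.)

\item[(S2)] If $D_Y(\varphi_1)\cap\dots\cap D_Y(\varphi_m)\ne\emptyset$ for every finite subspace $Y$, then $D(\varphi_1)\cap\dots\cap D(\varphi_m)\ne\emptyset$. This is Marshall's Extended Isotropy Theorem \cite{Mar84}; see also \cite{Mar06}.

\item[(S3)] Any finite subspace $Y$ is a disjoint union of \emph{blocks}, and $\cV|_Y$ is the product of the restrictions of $\cV$ to them. A block is either a point or a disjoint union of two-element \emph{fibres}. In the second case, the restriction of $\cV$ consists of all the \emph{even} functions (constant on each fibre) and all the \emph{odd} ones (constant on no fibre). This is Marshall's structure theorem \cite[Chapter~4]{Mar96} for finite spaces of stability index at most $2$, which applies by \eqref{eq:st}.
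\end{itemize}

A subset of a block of the second kind is basic in it if and only if it is a union of fibres or it contains no whole fibre. A subset of $Y$ is basic in $Y$ if and only if this is so in each block.

For a basic set $B=\{u=w=0\}$, let $\tau_B=(u,w,u+w)$. Its signature is $3$ on $B$ and $-1$ elsewhere. If $p\in D(\tau_B)$, then $\tau_B$ has the signature of a form $(p,r,p+r)$, so that $B=\{p=r=0\}$. Also, $D_Y\bigl((0)\perp\tau_B\bigr)$ is the set of the $a\in\cV$ that vanish on $B\cap Y$, because adding such an $a$ to the four entries does not change the signature on $Y$.

\begin{lemma}\label{le:slots}\quad
\begin{enumerate}
\item Let $B,B'$ be basic sets whose characteristic functions add up to an element $e\in\cV$. Then $B=\{p=r=0\}$ and $B'=\{p=r+e=0\}$ for some $p,r\in\cV$.
\item Let $Y$ be a subspace with $Y\cap\{r=b=0\}=Y\cap\{r'=b'=0\}$, where $r,b,r',b'\in\cV$. Then there is $\nu\in\cV$ with $\nu=b$ on $Y\cap\{r=0\}$ and $\nu=b'$ on $Y\cap\{r'=0\}$.
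\item If $e\in\cV$ vanishes on a basic set $U$, then $U=\{\lambda=\lambda'=0\}$ for some $\lambda,\lambda'\in\cV$ with $e\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $Y=\{e=1\}$ the form $\tau_B\perp\tau_{B'}$ has constant signature $2$. By (S1) there is $g\in D_Y(\tau_B)\cap D_Y(\tau_{B'}^-)$, and then $g=0$ on $B\cap Y$ and $g=1$ on $B'\cap Y$. It follows that $\tau_B\perp\tau_{B'}^-$ has the signature of $(g,g,g+e+1,g+e+1)$ on all of $X$. So $\tau_B$ and $\tau_{B'}$ have a common value $p$. Write $B=\{p=r=0\}$ and $B'=\{p=r'=0\}$. On $\{p=0\}$ we have $e=r+r'$, as required.

(2) The forms $(r,b,r+b)$ and $(r',b',r'+b')$ have the same signature on $Y$. Hence $(b,r+b)\perp(b',r'+b')^-$ has, on $Y$, the signature of $(r',r+1)$. Take $\nu\in D_Y(b,r+b)\cap D_Y(b',r'+b')$.

(3) As $e$ is a value of $(0)\perp\tau_U$, the form $\tau_U\perp(0,e+1)$ has the signature of a ternary form. So $\tau_U$ and $(1,e)$ have a common value $\lambda$, and $\lambda=1$ wherever $e=1$.
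\end{proof}

The next result replaces the missing approximation property.

\begin{proposition}\label{pr:choice}
Let $f\colon X\to\ZZ/2$ be continuous and let $Z_0,Z_1\subset X$ be clopen. Call $d\in\cV$ \emph{admissible on a subspace} $Y$ if $d=i$ on $Z_i\cap Y$ for $i=0,1$, and $\{f=d\}\cap Y$ is basic in $Y$. If each block of each finite subspace has an admissible element, then so does $X$.
\end{proposition}

\begin{proof}
Let $g$ be the function equal to $2$ where $f=1$ and to $-2$ where $f=0$. We claim that $g$ is the signature of a form $\psi$ of dimension $4$.

First, $g$ is the signature of some form, because $\{f=1\}$ is a disjoint union of basic sets $B$, and $(0)\perp\tau_B$ has signature $4$ on $B$ and $0$ elsewhere. On a block with fibres, choose an odd function $\pi$ and write $g=g_1+(-1)^\pi g_2$, with $g_1,g_2$ constant on the fibres. These two functions take values in $\{0,\pm2\}$, so each is the signature of a pair of even functions. Thus $g$ is the signature of a form of dimension $4$ on that block, and the same is clear on a one-point block. By (S3) it holds on every finite subspace. By (S1) and (S2), any form of signature $g$ and dimension greater than $4$ can be shortened. Adding the form $(0,1)$ if necessary, we get the claim.

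For any subspace $Y$ we now have
\[
d\in D_Y(\psi)\quad\Longleftrightarrow\quad\{f=d\}\cap Y\ \text{is basic in $Y$}.
\]
Indeed, suppose that $\psi$ has the signature of $(d,c_1,c_2,c_3)$ on $Y$. Then the form with entries $c_i+d+1$ has signature $3$ on $\{f=d\}\cap Y$ and $-1$ on the rest of $Y$, so this set is basic in $Y$. Conversely, if the set is $\{u=w=0\}\cap Y$, then $\psi$ has on $Y$ the signature of $(d,\,u+d+1,\,w+d+1,\,u+w+d+1)$.

Finally, write $Z_0$ and $Z_1$ as finite unions of basic sets. The condition $d=0$ on $B\cap Y$ means that $d\in D_Y\bigl((0)\perp\tau_B\bigr)$, and the condition $d=1$ on $B\cap Y$ means that $d\in D_Y\bigl((1)\perp\tau_B^-\bigr)$. So the admissible elements on $Y$ are the common values on $Y$ of a finite family of forms that does not depend on $Y$. Apply (S3) and (S2).
\end{proof}

\begin{corollary}\label{co:five}
Any form of dimension $5$ has the signature of a form $(b,b,c_1,c_2,c_3)$.
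\end{corollary}

\begin{proof}
Let the form be $(a_1,\dots,a_5)$. After adding $\sum a_i$ to all the entries, we may assume $\sum a_i=0$. The number of entries equal to $1$ is then $2m$, for a function $m\colon X\to\{0,1,2\}$. On any subspace, an element $b\in\cV$ occurs in a solution if and only if
\begin{equation}\label{eq:five}
b=0\text{ on }\{m=0\},\qquad b=1\text{ on }\{m=2\},\qquad \{m\equiv b\bmod 2\}\text{ is basic}.
\end{equation}
Indeed, a solution has $c_1+c_2+c_3=0$, and the last set is $\{c_1=c_2=0\}$. Conversely, if that set is $B$, take $(c_1,c_2,c_3)=\tau_B$.

By Proposition \ref{pr:choice} it is enough to find a solution on a block. There, three of the entries, say $a_1,a_2,a_3$, are all even or all odd. (On a one-point block take any three.) Their pointwise majority $b$ has the same parity, so it is the restriction of an element of $\cV$. Now $(a_1,a_2,a_3)$ has the signature of $(b,b,a_1+a_2+a_3)$.
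\end{proof}

\begin{corollary}\label{co:load}
Let $f\colon X\to\ZZ/2$ be continuous and let $U=\{\lambda=\lambda'=0\}$, with $\lambda,\lambda'\in\cV$. Assume that there is $d_0\in\cV$ such that $\{f=d_0\}$ is basic and $f=d_0=0$ on $U$. Then there is $d\in\cV$ such that $\{f=d\}$ is basic and $d=\lambda'$ on $\{f=\lambda=0\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{pr:choice} we may work on a block. If $f$ is the restriction of an element of $\cV$, take $d=\lambda'$. Otherwise there are both \emph{split} fibres, on which $f$ is not constant, and unsplit ones. In this case $\{f=d\}$ is basic if and only if either $d$ is even and equals $f+1$ on the unsplit fibres, or $d$ is odd and equals $f+1$ on the split fibres. Note that $\lambda'=1$ at any point of $\{\lambda=0\}$ outside $U$.

If $U$ misses the unsplit fibres, take $d$ even, equal to $f+1$ on them, and equal on each split fibre to the value of $\lambda'$ at the zero of $f$.

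If $U$ meets an unsplit fibre, then $d_0$ is odd and equals $f+1$ on the split fibres. Hence $U$ misses the split fibres and contains no whole fibre. So one of $\lambda'$ and $\lambda+\lambda'$ is odd. Let $d$ be this function on the unsplit fibres, and $f+1$ on the split ones.
\end{proof}

\section{Torsors split by $\sqrt{-1}$}

Denote by $\sigma$ the nontrivial automorphism of $K/F$, and by $H^1(K/F,G)$ the set of classes in $H^1(F,G)$ that become trivial over $K$. We rely on the following result.

\begin{theorem}[{\cite{BP98}}]\label{th:BP}
If $G$ is simply connected and absolutely almost simple, of classical type (triality excluded) or of type $G_2$ or $F_4$, then \eqref{eq:HP} is injective.
\end{theorem}

In this section and the next two, $G$ is simply connected of type $E_6$, $E_7$ or $E_8$, and is split by $K$.

\begin{lemma}\label{le:torus}
There is a Borel subgroup $B$ of $G_K$ opposite to $\sigma(B)$. For the $F$-torus $S=B\cap\sigma(B)$, every class in $H^1(K/F,G)$ comes from $H^1(F,S)$.
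\end{lemma}

\begin{proof}
These Borel subgroups form a nonempty open subvariety $\mathcal O$ of the Weil restriction of the flag variety of $G_K$. This restriction is rational, so $\mathcal O(F)\ne\emptyset$. Besides, $\mathcal O\cong G/S$. The twist of $G$ by a class in $H^1(K/F,G)$ is again split by $K$, so the twist of $\mathcal O$ has an $F$-point too. Apply \cite[I.5.4, Proposition~37]{Se}.
\end{proof}

The automorphism $\sigma$ acts on the roots of $S$ as $-\iota$, for an automorphism $\iota$ of the Dynkin diagram. This $\iota$ is nontrivial only for the inner forms of type $E_6$, which can be dealt with at once.

\begin{proposition}\label{pr:inner}
If $\iota\ne1$, then \eqref{eq:HP} is injective on $H^1(K/F,G)$.
\end{proposition}

\begin{proof}
The two simple roots fixed by $\iota$ give an $F$-subgroup $G_0$, which is the special unitary group of a hermitian form of rank $3$ over $K$. The torus $S$ is the product of $S\cap G_0$ and two copies of $R_{K/F}\mathbb G_m$. So every class in $H^1(K/F,G)$ comes from $H^1(F,G_0)$.

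For the same reason $H^1(F_v,G_0)\to H^1(F_v,G)$ is onto for any $v$. Its source has two elements. Its target has at least two, because the center of $G$ has odd order and there are two real inner forms of type $E_6$. Hence this map is bijective, and Theorem \ref{th:BP} for $G_0$ finishes the proof.
\end{proof}

From now on $\iota=1$.

\subsection{The groups}
Let $\Lambda$ be the root lattice of $E_8$, with its bilinear form $\langle\cdot,\cdot\rangle$. We identify roots with coroots. The root system $\Phi$ of $G$ is the set of roots of $\Lambda$ orthogonal to a subsystem $A_2$, $A_1$ or $\emptyset$. Let $Q=\ZZ\Phi$, a primitive sublattice.

On the split Lie algebra of type $E_8$ over $K$, let $\sigma_0$ be the composite of $\sigma$ and the Chevalley involution. An element $x\in\Lambda\otimes F^\times$ is a point of the split maximal torus, and $\mathrm{Ad}(x)\sigma_0$ is a semilinear involution. It defines an $F$-form $\fre(x)$ of that Lie algebra. For any closed subsystem $\Psi$ it also defines a simply connected $F$-group $G_\Psi(x)$ with root system $\Psi$. For $\Psi=\{\pm\beta\}$ this is the group of norm one elements of the quaternion algebra $\bigl(-1,-\beta(x)\bigr)$.

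A semilinear involution of the split Lie algebra of type $\Phi$ that sends each root to its opposite differs from $\sigma_0$ by an element of $\mathrm{Hom}(Q,F^\times)$. Such an element comes from $\Lambda\otimes F^\times$, since $\Lambda$ is unimodular and $Q$ is primitive. Hence $G=G_\Phi(x_*)$ for some $x_*$, whose only relevant datum is its image in $\mathrm{Hom}(Q,F^\times)$ modulo squares. In types $E_6$ and $E_8$ the discriminant of $Q$ is odd, so we may and do take $x_*\in Q\otimes F^\times$.

We have $H^1(F,S)=Q\otimes\bigl(F^\times/N_{K/F}K^\times\bigr)$. For $x\in x_*+Q\otimes F^\times$, denote by $[x]\in H^1(K/F,G)$ the class defined by $x-x_*$. All the classes arise in this way by Lemma \ref{le:torus}, and the twist of $G$ by $[x]$ is $G_\Phi(x)$. Taking signs at an ordering $v$, we obtain a vector $x(v)\in\Lambda/2\Lambda$. The group $G_{\{\pm\beta\}}(x)$ is $\SL_2$ over $F_v$ if $\langle\beta,x(v)\rangle=1$, and is anisotropic over $F_v$ otherwise.

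\subsection{Coordinates and invariants}
The sublattice $A_8\subset\Lambda$ has index $3$. Thus $\Lambda/2\Lambda$ is the space of subsets of $\{1,\dots,9\}$ of even size, with
\[
\langle I,J\rangle=|I\cap J|\bmod2,\qquad q(I)=\tfrac12|I|\bmod 2 .
\]
The pairs of opposite roots correspond to the subsets of size $2$ or $6$. We take for $E_7$ the roots orthogonal to $\{8,9\}$, and for $E_6$ the roots orthogonal to $\{7,8\}$ and $\{8,9\}$.

The signs of $x$ form a vector $(x_1,\dots,x_9)\in\cV^9$ with sum $0$. The vectors that occur are all those with
\[
x_7=x_8=x_9\quad\text{in type $E_6$},\qquad x_8+x_9=t\quad\text{in type $E_7$},
\]
where $t\in\cV$ depends only on $x_*$. There is no restriction in type $E_8$.

\begin{df}
The \emph{compact locus} of $x$ is the basic set
\[
U(x)=\{v\in X:\ \langle\beta,x(v)\rangle=0\ \text{for all }\beta\in\Phi\}.
\]
Two vectors $x,x'$ have the \emph{same signatures} if $U(x)=U(x')$ and the functions $q(x),q(x')\colon X\to\ZZ/2$ are equal.
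\end{df}

In type $E_7$ the compact locus is $\{x_1=\dots=x_7=0\}$. In the other two types it is $\{x=0\}$.

\begin{lemma}\label{le:inv}
If $[x]$ and $[x']$ agree over every $F_v$, then $x$ and $x'$ have the same signatures.
\end{lemma}

\begin{proof}
Over $F_v$ we have $G_\Phi(x)\cong G_\Phi(x')$ and $\fre(x)\cong\fre(x')$. The Killing form of $G_\Phi(x)$ is definite at $v$ if and only if $v\in U(x)$.

The Killing form of $\fre(x)$ has signature $-248+2N$ at $v$, where $N$ is the number of roots $\beta\in\Lambda$ with $\langle\beta,x(v)\rangle=1$. Now $N=0$ if $x(v)=0$, $N=112$ if $q(x(v))=1$, and $N=128$ otherwise. So this signature is $-24$ exactly when $q(x(v))=1$.
\end{proof}

\section{$\ZZ/2$-gradings and shifts}

All the operations on vectors come from the next lemma.

\begin{lemma}\label{le:move}
Let $\Psi\subset\Phi$ be a closed subsystem of type $A_m$ or $D_m$, and let $\delta\in\ZZ\Psi\otimes F^\times$. Assume that for each $v\in X$ there are $k\ge0$ and $\beta_1,\dots,\beta_k\in\Psi$ such that $\delta(v)=\beta_1+\dots+\beta_k$ in $\ZZ\Psi/2\ZZ\Psi$ and
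\[
\langle\beta_j,\,x(v)+\beta_1+\dots+\beta_{j-1}\rangle=1\qquad(1\le j\le k).
\]
Then $[x+\delta]=[x]$.
\end{lemma}

\begin{proof}
By twisting, it suffices to show that the class of $\delta$ in $H^1(F,G_\Psi(x))$ is trivial. Over $F_v$, the first cohomology group of the torus of $G_\Psi(x)$ is $\ZZ\Psi/2\ZZ\Psi$. After twisting by $\beta_1+\dots+\beta_{j-1}$, the class of $\beta_j$ comes from a subgroup isomorphic to $\SL_2$, so it is trivial. By induction on $j$, the class of $\delta$ is trivial over $F_v$. The group $G_\Psi(x)$ is classical, as it is split by a quadratic extension, so Theorem \ref{th:BP} applies.
\end{proof}

Take $\Psi=\{\pm\beta\}$ and $k=0$. It follows that $[x]$ is unchanged if a coordinate of $x-x_*$ in the basis of simple roots is multiplied by a totally positive element. Since $Q/2Q$ embeds in $\Lambda/2\Lambda$, the class $[x]$ depends only on the signs of $x$. \emph{From now on $x$ denotes the vector of signs.} (If $X=\emptyset$, this already shows that $H^1(K/F,G)$ is trivial.)

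\begin{proposition}\label{pr:moves}
We have $[x']=[x]$ in each of the following cases.
\begin{enumerate}
\item There is $I\subset\{1,\dots,9\}$, all of whose two-element subsets are roots in $\Phi$, such that $x_i=x_i'$ for $i\notin I$ and $\sign(x_i)_{i\in I}=\sign(x'_i)_{i\in I}$.
\item $x'=x+e\beta$, with $\beta\in\Phi$, $e\in\cV$ and $e\le\langle\beta,x\rangle$. In particular, $[wx]=[x]$ for any $w$ in the Weyl group of $\Phi$.
\item $x'=x+ez$, where $e\in\cV$, $z$ is the sum of two orthogonal roots in $\Phi$, and $x$ and $x'$ have the same signatures.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $\Psi$ be the subsystem of type $A_{|I|-1}$ given by $I$. Then $\ZZ\Psi/2\ZZ\Psi$ is the space of even subsets of $I$. At each $v$ we pass from $x(v)$ to $x'(v)$ by transposing unequal coordinates, and these are steps as in Lemma \ref{le:move}. For (2), take $\Psi=\{\pm\beta\}$. The choice $e=\langle\beta,x\rangle$ gives the reflection in $\beta$.

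Let us prove (3). The Weyl group is transitive on the pairs of orthogonal roots. So $z=2\epsilon_1$ in a subsystem $\Psi=\{\pm\epsilon_i\pm\epsilon_j\}$ of type $D_5\subset E_6$, $D_6\subset E_7$ or $D_8\subset E_8$. In all three cases $Q/(\ZZ\Psi+2Q)$ has order $2$. Its nontrivial character is $\langle z,\cdot\rangle\bmod 2$.

Fix $v$ with $e(v)=1$. As $q(z)=0$, the equality $q(x(v)+z)=q(x(v))$ gives $\langle z,x(v)\rangle=0$. If $x(v)$ were orthogonal to $\Psi$, exactly one of $x(v)$ and $x(v)+z$ would be orthogonal to $\Phi$, contrary to $U(x)=U(x')$. So $x(v)$ has odd pairing with one of the roots $\beta_1=\epsilon_i+\epsilon_j$, $\beta_2=\epsilon_i-\epsilon_j$, for some $i\ne j$. Now $\beta_1+\beta_2=2\epsilon_i\equiv z$ modulo $2\ZZ\Psi$, so $x(v)$ has odd pairing with both. These two roots are orthogonal, and Lemma \ref{le:move} applies.
\end{proof}

\begin{remark}
In case (3), the parity of $\langle z,\cdot\rangle$ defines a $\ZZ/2$-grading on the Lie algebra of $G_\Phi(x)$. The passage to $x+ez$ is its shift by a representative of $e$. Over $F_v$, the two commuting copies of $\SL_2$ in the proof give a $\ZZ$-grading that refines this $\ZZ/2$-grading. Its reduction modulo $4$ undoes the shift by $-1$, as in \cite[Lemma~7.1]{DE}.
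\end{remark}

\section{Normal forms}

Put $\alpha=\{1,2\}$. A vector is in \emph{normal form} if
\begin{equation}\label{eq:nf}
x=x_0+y+d\,\alpha+b\,z,
\end{equation}
where $d,b\in\cV$, the vector $y$ has sum $0$ and is supported on a set $J$ of three coordinates, and $J$, $z$, $x_0$ are as in the following table, with $s,c\in\cV$. The last column defines an element $h\in\cV$.
\[
\begin{array}{c|c|c|c|c}
 &J&z&x_0&h\\ \hline
E_6&\{4,5,6\}&\{3,4,5,6\}&0&0\\
E_7&\{5,6,7\}&\{1,2,3,4\}&t\{5,6,7,9\}+s\{8,9\}&t\\
E_8&\{5,6,7\}&\{1,2,3,4\}&c\{1,2,8,9\}&c
\end{array}
\]
The four summands in \eqref{eq:nf} are mutually orthogonal, and $q(y)=1$ exactly where $y\ne0$. Hence
\begin{equation}\label{eq:nfinv}
q(x)=q(x_0)+d+q(y),\qquad U(x)=\{h=0,\ y=0,\ d=0,\ b=0\}.
\end{equation}

\begin{lemma}\label{le:nf}
For any $x$ there is $x'$ in normal form with $[x']=[x]$. In type $E_7$ we may take $x_8'=x_8$.
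\end{lemma}

\begin{proof}
By Corollary \ref{co:five} and Proposition \ref{pr:moves}(1), among any five of the coordinates that can be permuted we may make two equal.

In type $E_8$, three applications give $(a,a,b,b,x_5,x_6,x_7,c,c)$, with $x_5+x_6+x_7=0$. This is a normal form with $d=a+b+c$.

In type $E_7$, two applications to the first seven coordinates give $(a,a,b,b,x_5,x_6,x_7,s,s+t)$, with $x_5+x_6+x_7=t$. This is a normal form with $d=a+b$.

In type $E_6$, one application gives $x_1=x_2$, that is, $\langle\alpha,x\rangle=0$. Apply an element of the Weyl group taking $\alpha$ to $\{1,\dots,6\}$. Then $x_1+\dots+x_6=0$, so that $x_7=x_8=x_9=0$. A second application gives $(d,d,x_3,\dots,x_6,0,0,0)$. This is a normal form with $b=x_3$.
\end{proof}

\begin{proposition}\label{pr:chain}
Let $x=x_0+y+d\alpha+bz$ and $x'=x_0+y'+d'\alpha+b'z$ be normal forms with the same $x_0$ and the same signatures. Then $[x]=[x']$.
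\end{proposition}

\begin{proof}
Put $e=d+d'$. By \eqref{eq:nfinv}, $q(y)+q(y')=e$. So Lemma \ref{le:slots}(1) gives $p,r\in\cV$ with
\[
\{y=0\}=\{p=r=0\},\qquad \{y'=0\}=\{p=r+e=0\}.
\]
Let $\eta_1,\eta_2$ be two of the pairs contained in $J$. Replacing $y$ by a vector with the same zero set does not change $\sign(x_i)_{i\in J}$. By Proposition \ref{pr:moves}(1) we may therefore assume
\[
y=p\eta_1+r\eta_2,\qquad y'=p\eta_1+(r+e)\eta_2 .
\]

Consider the subspace $Y=\{h=0,\ p=0,\ r=d\}$. The common compact locus is
\[
Y\cap\{r=b=0\}=Y\cap\{r+e=b'=0\}.
\]
By Lemma \ref{le:slots}(2) there is $\nu\in\cV$ with $\nu=b$ on $Y\cap\{r=0\}$ and $\nu=b'$ on $Y\cap\{r+e=0\}$. Replacing $b$ by $\nu$ in $x$, and $b'$ by $\nu$ in $x'$, does not change the signatures. By Proposition \ref{pr:moves}(3) it does not change the classes either.

Now $x'=x+e(\eta_2+\alpha)$, the roots $\eta_2$ and $\alpha$ are orthogonal, and the signatures agree. Proposition \ref{pr:moves}(3) applies once more.
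\end{proof}

It remains to match the terms $x_0$. Let $x$ and $x'$ be normal forms with the same signatures, and let $U$ be their compact locus. We will show that $[x]=[x']$.

\subsection{$E_6$-type}\label{ss:E6}
Here $x_0=x_0'=0$, and Proposition \ref{pr:chain} gives the result.

\subsection{$E_7$-type}\label{ss:E7}
Here $q(x_0)=s+st$, so $q(x)=s$ on $U$. Hence $e=s+s'$ vanishes on $U$. By Lemma \ref{le:slots}(3), $U=\{\lambda=\lambda'=0\}$ with $e\le\lambda$.

Let $f=d+q(y)$. The set $\{f=d\}=\{y=0\}$ is basic, and $f=d=0$ on $U$. By Corollary \ref{co:load} there is $\tilde d\in\cV$ such that $\{f=\tilde d\}$ is basic and $\tilde d=\lambda'$ on $\{f=\lambda=0\}$. By \eqref{eq:st} we can choose $\tilde y$, supported on $J$ and with sum $0$, whose zero set is $\{f=\tilde d\}$. Put
\[
\tilde x=x_0+\tilde y+\tilde d\,\alpha+\lambda z .
\]
Then $\tilde d+q(\tilde y)=f$, so $q(\tilde x)=q(x)$. Moreover,
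\[
U(\tilde x)=\{t=f=\tilde d=\lambda=0\}=\{t=f=\lambda=\lambda'=0\}=U .
\]
Thus $[\tilde x]=[x]$ by Proposition \ref{pr:chain}.

The subset $\beta=\{4,5,6,7,8,9\}$ is a root of $E_7$, and
\[
\langle\beta,\tilde x\rangle=\lambda+t+t=\lambda\ge e .
\]
By Proposition \ref{pr:moves}(2), $[\tilde x+e\beta]=[x]$. The eighth coordinate of $\tilde x+e\beta$ is $s'$. So Lemma \ref{le:nf} gives a normal form $x''$ with $[x'']=[x]$ and $x_0''=x_0'$. It has the same signatures as $x'$ by Lemma \ref{le:inv}. Proposition \ref{pr:chain} gives $[x'']=[x']$.

\subsection{$E_8$-type}\label{ss:E8}
Write $U=\{w=u=0\}$, using \eqref{eq:st}, and let $Y=\{y=0,\ d=0\}$. Then $Y\cap\{b=c=0\}=U=Y\cap\{w=u=0\}$. By Lemma \ref{le:slots}(2) there is $\nu\in\cV$ such that each of the pairs
\[
(b,c),\quad(b,\nu),\quad(w,\nu),\quad(w,u)
\]
cuts out $U$ in $Y$. As $q(x_0)=0$, the four normal forms obtained by using these pairs in place of $(b,c)$ have the same signatures. Consecutive ones differ by a multiple of $\{1,2,8,9\}$ or of $\{1,2,3,4\}$, so they define the same class by Proposition \ref{pr:moves}(3).

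We may thus assume $(b,c)=(w,u)$, and likewise $(b',c')=(w,u)$. Then $x_0=x_0'$, and Proposition \ref{pr:chain} gives $[x]=[x']$.

\section{The classification of the torsors by their signatures}

\begin{theorem}\label{th:main}
Let $F$ be a field of characteristic $0$ such that $K=F(\sqrt{-1})$ is a quadratic extension with $\cd K\le2$. Let $G$ be a simply connected semisimple $F$-group that splits over $K$. Then the map
\[
H^1(K/F,G)\longrightarrow\prod_{v\in X}H^1(F_v,G)
\]
is injective. Moreover, $H^1(K/F,G)=H^1(F,G)$, so that Hasse Principle Conjecture II holds for $G$, in each of the following cases:
\begin{enumerate}
\item $G$ has no factor of type $E_8$;
\item Serre's Conjecture II holds for the split group of type $E_8$ over $K$.
\end{enumerate}
In case \textup{(2)}, every $F$-group of type $E_8$ splits over $K$.
\end{theorem}

\begin{proof}
The group $G$ is a product of absolutely almost simple groups split by $K$ and of Weil restrictions from $K$ of split groups. For the latter, $H^1(K/F,\cdot)$ is trivial. No factor is trialitarian, so Theorem \ref{th:BP} and Proposition \ref{pr:inner} leave only the types $E_6$, $E_7$, $E_8$ with $\iota=1$.

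Take two classes that agree over all the $F_v$. By Lemmas \ref{le:torus} and \ref{le:nf} they are $[x]$ and $[x']$, with $x$ and $x'$ in normal form. These vectors have the same signatures by Lemma \ref{le:inv}. Hence $[x]=[x']$ by Subsections \ref{ss:E6}--\ref{ss:E8}.

Finally, $H^1(K,H)$ is trivial for any split simply connected group $H$ without factors of type $E_8$ \cite{BP95,Gi,Ch}. This gives (1) and (2). The last assertion holds because the split group of type $E_8$ is its own automorphism group.
\end{proof}

Condition (2) holds if $K$ is the function field of a surface over an algebraically closed field of characteristic $0$ \cite{dJHS}. It also holds for $K=\mathbb C((x,y))$ \cite{CGP}.

Recall from \cite[Section~2]{DE} that a symplectic triple system $T$ has an inner derivation algebra $\mathfrak{inder}(T)$ and a standard enveloping algebra $\frg(T)=\mathfrak{sl}_2\oplus\mathfrak{inder}(T)\oplus(F^2\otimes T)$. Our last result gathers the consequences for real surfaces.

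\begin{theorem}\label{th:final}
Let $F$ be the function field of a geometrically integral surface over $\RR$, or the field $\RR((x,y))$.
\begin{enumerate}
\item The map \eqref{eq:HP} is injective for every $F$-group of type $E_8$, and for every simply connected semisimple group defined over $\RR$.
\item Two Lie algebras of type $E_8$ over $F$ are isomorphic if and only if their Killing forms have the same signature at every ordering.
\item A Lie algebra of type $E_8$ over $F$ is the standard enveloping algebra of a symplectic triple system if and only if its Killing form is indefinite at every ordering.
\item Two simple symplectic triple systems over $F$ with enveloping algebras of type $E_8$ are isomorphic if and only if the Killing forms of their inner derivation algebras have the same signature at every ordering.
\end{enumerate}
Assertion \textup{(4)} holds over any field $F$ as in Theorem \ref{th:main}.
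\end{theorem}

\begin{proof}
A group defined over $\RR$ splits over $K$, so (1) follows from Theorem \ref{th:main}. The three real forms of $E_8$ have distinct signatures, and this gives (2).

For (3), an enveloping algebra contains $\mathfrak{sl}_2$, so its Killing form is nowhere definite. Conversely, write the Lie algebra as $\fre(x)$, with $U(x)=\emptyset$. In Subsection \ref{ss:E8} we may take $w=u=1$. Then $\langle\beta,x\rangle=b=1$ for the root $\beta=\{4,\dots,9\}$. As the class depends only on the signs, we may lift $x$ to $\Lambda\otimes F^\times$ so that $\beta(x)=-1$. Then $\beta$ gives a split subalgebra $\mathfrak{sl}_2$. The associated $\ZZ/2$-grading has the shape that characterizes standard enveloping algebras \cite[Section~2]{DE}.

For (4), these triple systems are the twisted forms of the split one. Its automorphism group is the centralizer of $\SL_2$ in $E_8$, which is the split simply connected group of type $E_7$. By Theorem \ref{th:main}(1), two of them are isomorphic if they are so over every $F_v$. The first cohomology set of this group is the same over all real closed fields. Over $\RR$ there are exactly two such triple systems, with inner derivation algebras of signatures $7$ and $-25$ \cite[Theorem~7.5]{DE}.
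\end{proof}

\end{document}
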